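\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Multispeed Klein-Gordon systems]{A short proof of global regularity for multispeed Klein-Gordon systems in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Deng's theorem that small solutions of quadratic quasilinear Klein-Gordon systems in three space dimensions, with arbitrary speeds and masses, are global, decay at an integrable rate, and scatter. The hypotheses and conclusions are unchanged. We propagate only \emph{half} a spatial weight, which requires no analysis of the phase at low frequencies, and recover the pointwise decay from a \emph{one-dimensional} transversality estimate.
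\end{abstract}

\maketitle
\setlength{\parskip}{0.8ex}

\section{Introduction}

This paper concerns the Cauchy problem on $\R\times\R^3$ for the Klein-Gordon system
\begin{equation}\label{kg}
(\partial_t^2-c_\alpha^2\Delta+b_\alpha^2)u_\alpha=\mathcal Q_\alpha(u,\partial u,\partial^2u),\qquad 1\le\alpha\le d,
\end{equation}
with no relation assumed among the positive constants $c_\alpha$ and $b_\alpha$.

For one equation, global existence for small data is due to Klainerman \cite{Kl} and Shatah \cite{Sh}; for systems with a common speed see Hayashi, Naumkin and Wibowo \cite{HNW}. Different speeds destroy Lorentz invariance and create spacetime resonances in the sense of Germain, Masmoudi and Shatah \cite{GMS}. Germain \cite{Ge} treated a case with equal masses, and Ionescu and Pausader \cite{IP} treated \eqref{kg} under two nondegeneracy conditions on the parameters. Deng \cite{De} removed both conditions. Other works weaken the hypotheses on the data when there is one speed \cite{Sc,HY,XZ}, or study several speeds in dimension two \cite{Zh}. We know of no proof of the general three-dimensional result other than \cite{De}.

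That proof rests on a detailed description of the degenerate resonances. Our purpose is to obtain the same theorem without it. Write $\uu=(u,\partial_xu,\partial_tu)$, let $\Omega$ denote the rotation fields $x_i\partial_j-x_j\partial_i$, and set $\Gamma=(\partial_x,\Omega)$ and $\|\phi\|_{\HH^k}=\sup_{|\mu|\le k}\|\Gamma^\mu\phi\|_{L^2}$.

\begin{theorem}[Deng \cite{De}]\label{main}
Let $N=1000$, and let $Z$ be the norm of Definition \ref{zdef}. Suppose that
\[
\mathcal Q_\alpha=\sum_{\beta,\gamma=1}^d\sum_{j,k,l=1}^3\big(A^{jk}_{\alpha\beta\gamma}u_\gamma+B^{jkl}_{\alpha\beta\gamma}\partial_lu_\gamma\big)\partial_j\partial_ku_\beta+\mathcal Q'_\alpha(u,\partial u),
\]
where the constant tensors $A,B$ are symmetric in $\alpha,\beta$, and the $\mathcal Q'_\alpha$ are quadratic forms with constant coefficients. There is $\varepsilon_0>0$ such that, whenever
\[
\|(g,\partial_xg,h)\|_{\HH^N}+\|(g,\partial_xg,h)\|_Z\le\varepsilon\le\varepsilon_0,
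\]
the following hold.
\begin{enumerate}
\item There is a unique solution of \eqref{kg} with $u(0)=g$, $\partial_tu(0)=h$ and $\uu\in C(\R;\HH^N)$.
\item For all $t\in\R$,
\[
\|\uu(t)\|_{\HH^N}\lesssim\varepsilon,\qquad
\sum_{|\mu|\le N/2}\|\Gamma^\mu\uu(t)\|_{L^\infty}\lesssim\frac{\varepsilon}{(1+|t|)\log^{20}(2+|t|)}.
\]
\item There are $\R^d$-valued solutions $u^\pm$ of the linear system such that $\|\uu(t)-\uu^\pm(t)\|_{\HH^{N-1}}\to0$ as $t\to\pm\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from textbook harmonic analysis, we quote only local well-posedness, the dispersive estimate \eqref{disp} and the Sobolev inequality \eqref{sob}. The $Z$ norm is used only at time zero. Its propagation, which is an intermediate step in \cite{De}, is neither needed nor proved here.
\end{remark}

\subsection{Notations and choice of parameters}
\subsubsection{Notations}
The cutoff $\varphi:\R\to[0,1]$ is smooth and even, with $\varphi(r)=1$ for $|r|\le5/4$ and $\varphi(r)=0$ for $|r|\ge8/5$. Radial functions on $\R^3$ are identified with even functions on $\R$, and $P_{\le\lambda}=\varphi(D/\lambda)$.

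For each $\alpha$ and each sign put
\[
\Lambda(\xi)=\pm\sqrt{c_\alpha^2|\xi|^2+b_\alpha^2},\qquad v=(\partial_t-i\Lambda)u_\alpha,\qquad f=e^{it\Lambda}v,
\]
so that $\partial_tf=e^{it\Lambda}\mathcal Q_\alpha$. We suppress the indices, and a norm of $f$ means the sum over all $2d$ choices. Each component of $\uu$ is a linear combination of the functions $v$, $\Lambda^{-1}v$ and $\partial_x\Lambda^{-1}v$. When three such dispersion relations occur together we call them $\Lambda_0,\Lambda_1,\Lambda_2$ and renumber their speeds and masses accordingly. We use the smoothed propagator
\[
E(s)=e^{-is\Lambda}\jb D^{-4}.
\]

\subsubsection{Choice of parameters}
The letter $T$ denotes a large power of $4$, and $I_T=[T,4T]$. We set
\[
n=N/2,\quad M=30,\quad\delta=1/800,\qquad \ell=\log T,\quad R=T^{3/5},\quad\gamma=T^{-3/8}.
\]
Constants may depend on the system and on the integer $K_0$ in Definition \ref{zdef}, which is arbitrary. In a mixed norm $L^pL^q$ the first exponent refers to time.

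\subsection{Description of the methods}
\subsubsection{Half a weight}
From \cite{De} we keep three ideas: the use of rotation fields, the improved dispersion which they give, and the use of logarithmic weights. However, we localize the profile $f$ only with the weight $\jb x^{1/2}\log^M(2+|x|)$. The power $1/2$ is the critical one for quadratic Schr\"odinger equations in dimension three (see for instance \cite{SW}). At this power the product of two waves can be estimated, up to logarithms, without using any oscillation. The main tool is the combination of local smoothing and weighted Sobolev inequalities due to Keel, Smith and Sogge \cite{KSS}.

\subsubsection{Recovering the logarithms}
If both inputs have frequency below $T^{-\delta}$ at time $T$, each of them gains $\ell^{-M}$, while the output weight costs about $\ell^M$. This replaces the whole low frequency analysis of \cite{De}. For other frequencies a small power of $T$ is enough. It follows from one algebraic fact: unless the three speeds agree, the resonant velocities are roots of a nonzero polynomial of degree at most eight. We do not need to know where these roots are, or whether they are degenerate.

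\subsubsection{Decay near the origin}
Half a weight gives the required decay for $|x|\ge t^{1/2}$. It does not do so for $|x|\le t^{1/2}$, where incoming waves may focus, and there we estimate Duhamel's formula directly. Along each ray from the origin, a free wave multiplied by $|x|$ is a superposition of one-dimensional waves; this comes from the translation representation of Lax and Phillips \cite{LP}. A localized input moves outwards, whereas an output which is to reach the origin moves inwards. The two are therefore transversal, whatever the speeds and masses are. This is Lemma \ref{trans}, the main new step.

\subsubsection{Reduction to free waves}
We bound the variation of $f$ along a fixed grid of times. The solution is then, up to a small error, an absolutely convergent sum of free waves switched on at the grid points. This is an elementary form of the transference principle for the spaces $U^p$ and $V^p$, which is applied to Klein-Gordon systems in \cite{Sc} and, together with angular regularity, by Candy and Herr \cite{CH}.

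\subsubsection{Plan of this paper}
Section \ref{linear} contains the linear estimates. Section \ref{reduction} deduces Theorem \ref{main} from two bilinear bounds for free waves, stated as Proposition \ref{bilinear}. These are prepared in Section \ref{setup} and proved in Sections \ref{weighted} and \ref{pointwise}. Two auxiliary lemmas, on the phase and on the data, are left to Section \ref{aux}.

\section{Norms and basic estimates}\label{linear}
\subsection{The norms}
\begin{definition}[\cite{De}]\label{zdef}
Let $N_0=10^{10}$ and fix $K_0\ge1$. For integers $k$ and $j\ge\max(0,-k)$ let
\[
\phi_{jk}=\big(\varphi(2^{-j}x)-\varphi(2^{1-j}x)\big)\,(P_{\le2^k}-P_{\le2^{k-1}})\phi,
\]
where $\varphi(2^{1-j}x)$ is omitted if $j=\max(0,-k)$. Then $\|\phi\|_Z$ is the supremum, over these $j,k$ and $|\mu|\le n+2$, of
\[
\begin{dcases}
\jb j^{N_0}2^{\min(k/2,0)}2^j\|\Gamma^\mu\phi_{jk}\|_{L^2},&|k|\ge K_0,\\
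2^{5j/6}\jb j^{-N_0}\|\Gamma^\mu\phi_{jk}\|_{L^2}+\jb j^{N_0}2^j\|\widehat{\Gamma^\mu\phi_{jk}}\|_{L^1},&|k|<K_0.
\end{dcases}
\]
\end{definition}

For the solution we use instead
\begin{gather*}
\|F\|_{B_m}=\sum_{j\ge0}2^{j/2}\jb j^m\|F\|_{L^2(2^j\le\jb x<2^{j+1})},\qquad
\|F\|_{B_m^\Omega}=\sum_{|\beta|\le2}\|\Omega^\beta F\|_{B_m},\\
\|F\|_X=\sum_{|\beta|\le12}\ \sum_{|\mu|\le n+2}\|\partial_x^\beta\Gamma^\mu F\|_{B_M}.
\end{gather*}
We omit the index $m=0$; thus $B$ is the space of Agmon and H\"ormander \cite{AH}. Convolution with a kernel $k$ such that $\jb xk\in L^1$ is bounded on $B_m$ and on $L^\infty$. This applies to $\Lambda^{-1}$, and uniformly to $\lambda^{-|\beta|}\partial_x^\beta P_{\le\lambda}$ for $\lambda\ge1$. For $\varrho\ge2$ we have
\begin{gather}
\|\one_{|x|\le\varrho}F\|_{L^1}\lesssim\varrho\|F\|_B,\qquad\|\one_{|x|>\varrho}F\|_{L^2}\lesssim\varrho^{-1/2}\|F\|_B,\label{split}\\
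\|\one_{|x|>\varrho}F\|_B+\|P_{\le1/\varrho}F\|_B\lesssim(\log\varrho)^{-M}\|F\|_{B_M}.\label{loggain}
\end{gather}
Only the last term needs comment. If $F$ is supported in $|x|\le2^j$, then $P_{\le1/\varrho}F$ has $L^2$ norm $\lesssim\min(1,2^j/\varrho)^{3/2}\|F\|_{L^2}$ and decays rapidly beyond the scale $\max(2^j,\varrho)$. Its $B$ norm is thus $\lesssim\min(1,2^j/\varrho)2^{j/2}\|F\|_{L^2}$, and $\min(1,2^j/\varrho)\lesssim(\jb j/\log\varrho)^M$. Radial cutoffs and radial multipliers commute with $\Omega$, so \eqref{split} and \eqref{loggain} also hold with rotation fields added.

\subsection{Standard estimates}
The kernel of $E(s)$ satisfies
\begin{equation}\label{disp}
\big\|\mathcal F_{\R^3}^{-1}(e^{-is\Lambda}\jb\xi^{-4})\big\|_{L^\infty}\lesssim\jb s^{-3/2},\qquad
\big\|\mathcal F_{\R}^{-1}(e^{-is\Lambda}\jb\xi^{-4})\big\|_{L^\infty}\lesssim\jb s^{-1/2}.
\end{equation}
This follows by stationary phase for $|\xi|\lesssim1$, and by summing the usual bounds $\lambda^3\jb s^{-3/2}$ \cite[Lemma 5.2]{IP} and $\lambda^{3/2}\jb s^{-1/2}$ (van der Corput) for the kernel of $e^{-is\Lambda}$ at frequency $\lambda\ge1$. Extra factors $\varphi(\xi/\lambda)$ do not affect \eqref{disp}.

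Fix a small constant $a>0$ such that, with $L=\min(\lambda,1)T$,
\[
4aL\le s|\nabla\Lambda(\xi)|\le L/(4a)\qquad\text{for }\lambda/4\le|\xi|\le4\lambda,\quad T/2\le s\le8T.
\]
If $m$ is supported in this annulus and $|\partial^\beta m|\lesssim\lambda^{-|\beta|}$, four integrations by parts give, for such $s$,
\begin{equation}\label{nonstat}
|\mathcal F^{-1}(e^{-is\Lambda}m)(x)|\lesssim\lambda^{-1}(L+|x|)^{-4}\qquad\text{unless }2aL<|x|<L/(2a).
\end{equation}
Finally, Sobolev embedding on unit balls and on $(r-1,r+1)\times\Sp$ gives, as in \cite{KSS},
\begin{equation}\label{sob}
\jb x|G(x)|\lesssim\sum_{|\mu|\le2}\|\Gamma^\mu G\|_{L^2(\{y:\,||y|-|x||\le1\})}.
\end{equation}

\subsection{Reduction to one dimension}
\begin{lemma}\label{radon}
For $F\in B^\Omega$ and $\theta\in\Sp$ there is a complex measure $\nu_\theta$ on $[0,1]\times\R$, of total variation $\lesssim\|F\|_{B^\Omega}$, such that for all $r>0$ and all radial $m=O(\jb\xi^{-4})$,
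\begin{equation}\label{oned}
r\,(m(D)F)(r\theta)=\int\!\!\int_\R e^{i\rho(zr-p)}m(\rho)\,d\rho\,d\nu_\theta(z,p).
\end{equation}
If $F$ is supported in $|x|\le\varrho$, then $\nu_\theta$ is supported in $|p|\le\varrho$. Moreover, for $F\in B$,
\begin{equation}\label{trace}
\|m(D)F\|_{L^2}\lesssim\|m\|_{L^2(\R)}\|F\|_B.
\end{equation}
\end{lemma}
\begin{proof}
Define $G$ by $\rho\widehat F(\rho\omega)=\int e^{-i\rho p}G(p,\omega)\,dp$, for $\rho\in\R$ and $\omega\in\Sp$. It is a multiple of the $p$-derivative of the Radon transform of $F$, so it vanishes for $|p|>\varrho$ if $F$ vanishes for $|x|>\varrho$. The map $F\mapsto G$ commutes with rotations, and $\|G\|_{L^2}\sim\|F\|_{L^2}$. Applying Cauchy-Schwarz to each dyadic piece of $F$, we get
\[
\|G\|_{L^1_pL^2(\Sp)}\lesssim\|F\|_B,\qquad\|G\|_{L^1_pH^2(\Sp)}\lesssim\|F\|_{B^\Omega}.
\]
The first bound controls $\sup_\rho\|\rho\widehat F(\rho\,\cdot)\|_{L^2(\Sp)}$ and gives \eqref{trace}.

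For $H$ on $\Sp$, let $H^\theta(z)$ be its mean over the circle $\theta\cdot\omega=z$ if $0\le z\le1$, and zero otherwise. The derivative $dH^\theta$ is a measure on $[0,1]$ of total variation
\[
\lesssim\|H\|_{L^\infty}+\int_{\Sp}\frac{|\nabla H|\,d\omega}{\sqrt{1-(\theta\cdot\omega)^2}}\lesssim\|H\|_{L^\infty}+\|\nabla H\|_{L^4}\lesssim\|H\|_{H^2(\Sp)}.
\]
Writing $\xi=\rho\omega$ with $\rho\in\R$ and $\theta\cdot\omega\ge0$, we have
\[
(m(D)F)(r\theta)=C\int_\R m(\rho)\rho\int_\R e^{-i\rho p}\int_\R e^{i\rho zr}\,G(p,\cdot)^\theta(z)\,dz\,dp\,d\rho.
\]
One integration by parts in $z$ gives \eqref{oned}, with $\nu_\theta$ a multiple of $dG(p,\cdot)^\theta(z)\,dp$.
\end{proof}

By \eqref{oned} and \eqref{disp},
\begin{equation}\label{ray}
|x|\,|E(s)P_{\le\lambda}F(x)|\lesssim\jb s^{-1/2}\|F\|_{B^\Omega},\qquad0<\lambda\le\infty.
\end{equation}
This is our version of the improved dispersion estimate of \cite{De}. Apply it with \eqref{loggain} to $\one_{|x|>t^{1/4}}F$, and apply \eqref{disp} and \eqref{split} to the rest of $F$. For large $t$ we obtain
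\begin{equation}\label{exterior}
|E(t)F(x)|\lesssim t^{-1}(\log t)^{-M}\|F\|_{B_M^\Omega}\qquad\text{if }|x|\ge t^{1/2}.
\end{equation}

\subsection{Linear estimates on a dyadic time interval}
For dyadic $\lambda\in[T^{-1/2},1]$ let
\[
m_\lambda(\xi)=\jb\xi^{-4}\big(\varphi(\xi/\lambda)-\varphi(2\xi/\lambda)\big),
\]
except that the second cutoff is omitted when $\lambda=T^{-1/2}$, and the first is replaced by $\varphi(\xi/T^\delta)$ when $\lambda=1$. Then $\|m_\lambda\|_{L^1(\R)}\lesssim\lambda$, and
\[
E(s)P_{\le T^\delta}F=\sum_\lambda w_\lambda,\qquad w_\lambda=e^{-is\Lambda}m_\lambda(D)F,
\]
a sum of $O(\ell)$ terms. The distance travelled by $w_\lambda$ is $L=\lambda T$; note that $\lambda^{-1}\le T^{1/2}\le L$.

\begin{proposition}
Let $s$ range over $[T/2,8T]$. If $F$ is supported in $|x|\le aL$, then
\begin{equation}\label{outgoing}
|w_\lambda(s,x)|\lesssim T(L+|x|)^{-4}\|F\|_B\qquad\text{unless }aL<|x|<L/a.
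\end{equation}
For general $F$,
\begin{align}
\|\jb x^{-1/2}w_\lambda\|_{L^2L^2}&\lesssim\ell\lambda^{-1/2}\|m_\lambda(D)F\|_{L^2}\lesssim\ell\|F\|_B,\label{smooth}\\
\|\jb x^{-1/2}w_\lambda\|_{L^2L^2(|x|\le aL)}&\lesssim\ell\lambda^{-1}T^{-1/2}\|F\|_B,\label{interior}\\
\|(\lambda^{-1}+|x|)^{1/2}(L+|x|)^{1/2}w_\lambda\|_{L^2L^\infty}&\lesssim\ell\|F\|_{B^\Omega}.\label{sup}
\end{align}
\end{proposition}
\begin{proof}
The bound \eqref{outgoing} follows from \eqref{nonstat} and \eqref{split}.

Next, let $\widehat G$ be supported in $\operatorname{supp}m_\lambda$. We recall the proof of the local smoothing estimate
\[
\|e^{-is\Lambda}G\|_{L^2L^2(|x|\le\varrho)}^2\lesssim\varrho\lambda^{-1}\|G\|_{L^2}^2.
\]
If $\lambda>T^{-1/2}$, we may assume that $\xi_1\ge|\xi|/2$ on the support of $\widehat G$, so that $|\partial_1\Lambda|\gtrsim\lambda$. Plancherel's theorem in $(s,x_2,x_3)$ then bounds the integral of $|e^{-is\Lambda}G|^2$ over each slice $x_1=\mathrm{const}$ by $C\lambda^{-1}\|G\|_{L^2}^2$. If $\lambda=T^{-1/2}$, Bernstein's inequality in $x_1$ gives the same bound, since $\lambda T=\lambda^{-1}$. Sum over dyadic $\varrho\le T$, and use conservation of the $L^2$ norm for $|x|>T$. Together with \eqref{trace}, this proves \eqref{smooth}.

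In the region $|x|>aL$, \eqref{sup} follows from \eqref{ray}. For the region $|x|\le aL$, split $F$ at radius $aL$. By \eqref{outgoing} the inner part contributes $O(L^{-2}\|F\|_B)$ pointwise, which suffices for both \eqref{interior} and \eqref{sup}. The outer part has $L^2$ norm $\lesssim L^{-1/2}\|F\|_B$, so \eqref{smooth} gives \eqref{interior}. For \eqref{sup}, rescale \eqref{sob} to
\[
\|(\lambda^{-1}+|x|)^{1/2}G\|_{L^\infty}\lesssim\lambda^{1/2}\sum_{|\beta|+|\beta'|\le2}\|(\lambda^{-1}+|x|)^{-1/2}(\lambda^{-1}\partial_x)^\beta\Omega^{\beta'}G\|_{L^2}.
\]
The symbols $(\xi/\lambda)^\beta m_\lambda$ are bounded, so by local smoothing the outer part contributes at most $CL^{1/2}\lambda^{1/2}\cdot\ell\lambda^{-1/2}L^{-1/2}\|F\|_{B^\Omega}$.
\end{proof}

We also need two bounds for the output of an interaction. Let $K_\lambda(s,\cdot)$ be the kernel of $E(s)P_{\le4\lambda}$ if $\lambda<1$, and of $E(s)$ if $\lambda=1$.

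\begin{proposition}
If $s\in I_T$, and either $\lambda=1$ or $\widehat G$ is supported in $|\xi|\le4\lambda$, then
\begin{equation}\label{spread}
\|\jb x^{1/2}e^{is\Lambda}G\|_{L^2}\lesssim\|(L+|x|)^{1/2}G\|_{L^2}.
\end{equation}
If $T\le t\le T^4$ and $J\subset I_T\cap[0,t]$, then for every $x$,
\begin{equation}\label{rough}
\int_J\!\int|K_\lambda(t-s,x-y)\,(G_1G_2)(s,y)|\,dy\,ds\lesssim\frac\ell t\,T\lambda^{1/2}\,\big\||y|G_1\big\|_{L^\infty L^\infty}\|G_2\|_{L^\infty L^2}.
\end{equation}
\end{proposition}
\begin{proof}
The symbol $e^{is\Lambda}\varphi(\xi/4\lambda)$, or $e^{is\Lambda}$ if $\lambda=1$, is bounded and has gradient $O(L)$. The corresponding operator is therefore bounded on $L^2$ and for the norm $\|(L+|x|)G\|_{L^2}$. Interpolation gives \eqref{spread}.

Next, $\|K_\lambda(s)\|_{L^\infty}\lesssim\jb s^{-3/2}$ and $\|K_\lambda(s)\|_{L^2}\lesssim\lambda^{3/2}$. Using the first bound for $|y|\le\lambda\jb s$ and the second elsewhere, we get $\||y|^{-1}K_\lambda(s,x-y)\|_{L^2_y}\lesssim\lambda^{1/2}\jb s^{-1}$. As $\int_J\jb{t-s}^{-1}ds\lesssim\ell T/t$, this proves \eqref{rough}.
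\end{proof}

\section{Proof of Theorem \ref{main}: Reduction to free waves}\label{reduction}

In this section we deduce the theorem from the following statement.

\begin{proposition}\label{bilinear}
Let $w_j=E_j(s)P_{\le T^\delta}F_j$ for $j=1,2$, with $F_j$ independent of $s$.
\begin{enumerate}
\item For any family of $O(T^{3/5})$ nonoverlapping intervals $J\subset I_T$,
\begin{multline}\label{goal1}
\sum_J\Big\|\jb x^{1/2}\int_Je^{is\Lambda_0}(w_1w_2)\,ds\Big\|_{L^2}\\
\lesssim\ell^{4-2M}\|P_{\le1}F_1\|_{B_M}\|P_{\le1}F_2\|_{B_M^\Omega}+T^{-1/50}\|F_1\|_{B^\Omega}\|F_2\|_{B^\Omega}.
\end{multline}
\item If $T\le t\le T^4$, $|x|\le t^{1/2}$, and $J\subset I_T\cap[0,t]$ is an interval, then
\begin{equation}\label{goal2}
\Big|\int_JE_0(t-s)(w_1w_2)(x)\,ds\Big|\lesssim t^{-1}\ell^{3-M}\|F_1\|_{B_M^\Omega}\|F_2\|_{B_M^\Omega}.
\end{equation}
\end{enumerate}
\end{proposition}

By time reversal it suffices to consider $t\ge0$. We use the standard local theory: if $\|\uu(0)\|_{\HH^N}$ is small, there is a unique solution on $[0,1]$ with $\uu\in C([0,1];\HH^N)$. For $H^N$ see \cite{Ka} or \cite[Section 2.1]{IP}. To include the rotations, approximate the data by $C_c^\infty$ functions and use finite speed of propagation and \eqref{energy} below. Continuity in time follows from the linear hyperbolic system satisfied by each $\Gamma^\mu u$.

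Let $t_i=i^{5/3}$ for $i\ge0$. The interval $I_T$ meets $O(T^{3/5})$ of the intervals $[t_i,t_{i+1}]$, each of length $O(T^{2/5})$. Put
\begin{align*}
\mathcal V(t)&=\sum_{t_i<t}\|f(\min(t_{i+1},t))-f(t_i)\|_X,\\
\mathcal A(t)&=\|\uu(t)\|_{\HH^N}+\|f(0)\|_X+\mathcal V(t)+(1+t)\log^{20}(2+t)\sum_{|\mu|\le n}\|\Gamma^\mu\uu(t)\|_{L^\infty}.
\end{align*}

\begin{proposition}\label{bootstrap}
If $\mathcal A\le\varepsilon_1\ll1$ on $[0,t^*]$, then $\mathcal A\lesssim\varepsilon+\varepsilon_1^2$ on $[0,t^*]$.
\end{proposition}

The proof occupies the next four subsections.

\subsection{Control of energy}
Write the quasilinear part of $\mathcal Q_\alpha$ as $S^{jk}_{\alpha\beta}\partial_j\partial_ku_\beta$, where $S$ is linear in $(u,\partial_xu)$ and symmetric in both pairs of indices. For $|\mu|\le N$, the function $U=\Gamma^\mu u$ solves
\[
(\partial_t^2-c_\alpha^2\Delta+b_\alpha^2)U_\alpha-S^{jk}_{\alpha\beta}\partial_j\partial_kU_\beta=\mathcal R_\alpha.
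\]
Here $\mathcal R$ is a sum of products $\Gamma^{\mu_1}\uu\,\Gamma^{\mu_2}\uu$ with $|\mu_2|\le|\mu_1|\le N$ and $|\mu_1|+|\mu_2|\le N+1$, hence $|\mu_2|\le n$. Let $\mathcal E\sim\|\uu\|_{\HH^N}^2$ be the sum, over $\mu$ and all indices, of
\[
\int\big(|\partial_tU_\alpha|^2+c_\alpha^2|\nabla U_\alpha|^2+b_\alpha^2U_\alpha^2+S^{jk}_{\alpha\beta}\partial_jU_\alpha\partial_kU_\beta\big)\,dx.
\]
Multiplying the equation by $\partial_tU_\alpha$ gives
\begin{equation}\label{energy}
|\mathcal E'|\lesssim\mathcal E\sum_{|\mu|\le n}\|\Gamma^\mu\uu\|_{L^\infty},
\end{equation}
and Gronwall's inequality yields $\|\uu(t)\|_{\HH^N}\lesssim\varepsilon$.

For $|\mu|\le N-1$, the function $\Gamma^\mu\mathcal Q$ is a sum of products of the same kind. Therefore
\begin{equation}\label{dtf}
\|\Gamma^\mu\partial_tf\|_{L^2}\lesssim\frac{\varepsilon_1^2}{(1+t)\log^{20}(2+t)},\qquad\|\jb x\Gamma^\mu\partial_tf\|_{L^2}\lesssim\varepsilon_1^2.
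\end{equation}
For the second bound we used $\|xe^{it\Lambda}G\|_{L^2}\lesssim\|xG\|_{L^2}+t\|G\|_{L^2}$, and \eqref{sob} for the factor of lower order.

\subsection{Freezing the profiles}
For $|\beta|\le12$ and $|\mu|\le n+2$, the function $\partial_x^\beta\Gamma^\mu\mathcal Q$ is a linear combination of products $V_1V_2$, where
\[
V_j=\partial_x^{\beta_j}\Gamma^{\mu_j}\Lambda_j^{-k_j}v_j,\qquad k_j\in\{0,1\},\quad|\beta_j|\le|\beta|+2,\quad|\mu_1|\le|\mu|,\quad|\mu_2|\le|\mu|/2.
\]
Write $V_j(s)=E_j(s)F_j(s)$, so that $F_j=\jb D^4\partial_x^{\beta_j}\Gamma^{\mu_j}\Lambda_j^{-k_j}f_j$. Let $\mathsf S$ be the orthogonal projection onto spherical harmonics of degree at most $T^\delta$. It commutes with $\Omega$, with radial cutoffs and with radial multipliers. For $s\in I_T\cap[t_i,t_{i+1})$ define
\[
V_j^\flat(s)=E_j(s)P_{\le T^\delta}\mathsf SF_j(t_i),\qquad e_j=V_j-V_j^\flat.
\]
Then
\begin{equation}\label{freeze}
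V_1V_2=V_1^\flat V_2^\flat+e_1V_2+V_1^\flat e_2,\qquad\|e_j(s)\|_{L^2}\lesssim\varepsilon_1T^{-3/5}.
\end{equation}
Indeed, replacing $s$ by $t_i$ in the profile costs $\varepsilon_1^2T^{2/5-1}$ by \eqref{dtf}. The two truncations cost $\varepsilon_1T^{-484\delta}$, since $V_j$ involves at most $516$ vector fields.

Moreover,
\begin{equation}\label{atoms}
V_j^\flat(s)=\sum_i\one_{s\ge t_i}\,E_j(s)P_{\le T^\delta}F_j^i,\qquad F_j^i=P_{\le2T^\delta}\mathsf S\big(F_j(t_i)-F_j(t_{i-1})\big),
\end{equation}
where $F_j(t_{-1})=0$ and $t_i\le t^*$. The bound on $\|f(0)\|_X+\mathcal V$ implies
\begin{equation}\label{atomsum}
\sum_i\Big(\|P_{\le1}F_1^i\|_{B_M}+T^{-8\delta}\|F_1^i\|_{B_M^\Omega}+\|F_2^i\|_{B_M^\Omega}\Big)\lesssim\varepsilon_1.
\end{equation}
The middle term involves at most six spatial derivatives and two rotations beyond those in $X$, and each of them costs $T^\delta$. If $|\beta|\le5$ and $|\mu|\le n$ there is no such excess, and the factor $T^{-8\delta}$ can be omitted.

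\subsection{Control of the variation}
The factor $V_2$ has low order, and $\Lambda=\Lambda^{-1}(b_\alpha^2-c_\alpha^2\Delta)$. Hence on $I_T$ we have $|V_2|\lesssim\varepsilon_1\min(T^{-1},\jb x^{-1})$, by the bootstrap assumption and \eqref{sob}. In particular $(T+|x|)^{1/2}|V_2|\lesssim\varepsilon_1T^{-1/2}$. Since $(\lambda^{-1}+|x|)(\lambda T+|x|)\ge T+|x|$, the bounds \eqref{sup} and \eqref{atomsum} give $\|(T+|x|)^{1/2}V_1^\flat\|_{L^2L^\infty}\lesssim\varepsilon_1\ell^2T^{8\delta}$. By \eqref{spread} with $\lambda=1$, it follows that
\[
\|\jb x^{1/2}e^{is\Lambda_0}(e_1V_2+V_1^\flat e_2)\|_{L^1L^2}\lesssim\varepsilon_1^2\ell^2T^{-1/10+8\delta}.
\]
Now expand $V_1^\flat V_2^\flat$ by \eqref{atoms} and apply \eqref{goal1} to each term; the factors $\one_{s\ge t_i}$ only shorten the intervals. Let $J$ run over the intervals $[t_i,t_{i+1}]\cap I_T\cap[0,t]$, and put $G_J=\int_J\partial_x^\beta\Gamma^\mu\partial_sf\,ds$. As $8\delta=1/100$, we obtain
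\[
\sum_J\|\jb x^{1/2}G_J\|_{L^2}\lesssim\varepsilon_1^2\ell^{4-2M}.
\]
Also $\sum_J\|\jb xG_J\|_{L^2}\lesssim\varepsilon_1^2T$ by \eqref{dtf}. Splitting space at $|x|=T^5$, we conclude that
\[
\sum_J\|G_J\|_{B_M}\lesssim\sum_J\Big(\ell^{M+1}\|\jb x^{1/2}G_J\|_{L^2}+T^{-2}\|\jb xG_J\|_{L^2}\Big)\lesssim\varepsilon_1^2\ell^{5-M}.
\]
This is summable in $T$, and bounded times are covered by \eqref{dtf}. Thus $\mathcal V(t)\lesssim\varepsilon_1^2$.

\subsection{Control of the decay}
For bounded $t$ we use the energy bound, so let $t$ be large. The linear solution with data $(g,h)$ has the required decay by Lemma \ref{data}. Since $\Lambda^{-1}$ is bounded on $L^\infty$, it remains to estimate, for $|\beta'|\le1$ and $|\mu|\le n$,
\[
\partial_x^{\beta'}\Gamma^\mu e^{-it\Lambda}(f(t)-f(0))=\int_0^tE(t-s)\jb D^4\partial_x^{\beta'}\Gamma^\mu\mathcal Q\,ds.
\]
For $|x|\ge t^{1/2}$ we apply \eqref{exterior} to the left side, using $\|f(t)-f(0)\|_X\lesssim\varepsilon_1^2$.

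For $|x|\le t^{1/2}$ we use the right side, which involves products $V_1V_2$ as above with $|\beta|\le5$. The times $s\le4t^{1/4}$ contribute $O(\varepsilon_1^2t^{-5/4})$, by \eqref{disp} and $\|V_1V_2\|_{L^1}\lesssim\varepsilon_1^2$. The remaining times are covered by $O(\log t)$ intervals $I_T$ with $T\le t\le T^4$. On each of them, the last two terms in \eqref{freeze} contribute $O(\varepsilon_1^2t^{-1}\ell T^{-1/10})$, by \eqref{ray} and \eqref{rough} with $\lambda=1$. The first term contributes $O(\varepsilon_1^2t^{-1}\ell^{3-M})$, by \eqref{atoms}, \eqref{atomsum} and \eqref{goal2}. The total is $O(\varepsilon_1^2t^{-1}(\log t)^{4-M})$. This proves Proposition \ref{bootstrap}.

\subsection{Conclusion}
We have $\mathcal A(0)\lesssim\varepsilon$ by Lemma \ref{data}. The proof of \eqref{dtf} gives $\|\partial_tf\|_X\lesssim(1+t)\|\uu\|_{\HH^N}^2$ for any local solution, so $\mathcal A$ is continuous. Taking $\varepsilon_1$ to be a large multiple of $\varepsilon$ in Proposition \ref{bootstrap}, we obtain parts (1) and (2) of Theorem \ref{main}. By \eqref{dtf}, $f(t)$ converges in $\HH^{N-1}$ as $t\to\infty$. The two profiles belonging to each $\alpha$ are complex conjugates, so their limits define a real linear solution. This is part (3).

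\section{Proof of Proposition \ref{bilinear}: The setup}\label{setup}

The product $w_1w_2$ is a sum of $O(\ell^2)$ terms $w_{1,\lambda_1}w_{2,\lambda_2}$. We fix one of them and put
\[
\lambda=\max(\lambda_1,\lambda_2),\qquad L=\lambda T.
\]
If $\lambda\le T^{-\delta}$, no further decomposition is needed. In this section we assume that $\lambda>T^{-\delta}$, that $\lambda=\lambda_2$, and that $\|F_1\|_{B^\Omega},\|F_2\|_{B^\Omega}\le1$.

\subsection{Decomposition of the inputs}
Let $\Phi(\xi,\eta)=\Lambda_0(\xi)-\Lambda_1(\xi-\eta)-\Lambda_2(\eta)$. If $c_0=c_1=c_2$, put $\Pi=0$. Otherwise let $q$ be the polynomial of Lemma \ref{phase}, and put
\[
\Pi(\xi)=\varphi\big(q(|\nabla\Lambda_1(\xi)|^2)/(4\gamma)\big).
\]
On the support of $\Pi$, the velocity $\Lambda_1'(\rho)$ lies within $O(\gamma^{1/8})$ of one of the at most eight complex roots of $z\mapsto q(z^2)$. Since $|\Lambda_1''(\rho)|\sim\jb\rho^{-3}$, a change of variables gives
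\begin{equation}\label{small}
\|\Pi m_{\lambda_1}\|_{L^1(\R)}\lesssim\gamma^{1/8}.
\end{equation}

Write $w_{j,\lambda_j}=w_j^{\mathrm c}+w_j^{\mathrm t}$, where the core $w_j^{\mathrm c}$ comes from $\one_{|x|\le R}F_j$ and the tail $w_j^{\mathrm t}$ from $\one_{|x|>R}F_j$. Split the first core further into $w_1^{\mathrm r}=\Pi(D)w_1^{\mathrm c}$ and $w_1^{\mathrm n}=w_1^{\mathrm c}-w_1^{\mathrm r}$. Then
\begin{equation}\label{four}
w_{1,\lambda_1}w_{2,\lambda}=w_{1,\lambda_1}w_2^{\mathrm t}+w_1^{\mathrm t}w_2^{\mathrm c}+w_1^{\mathrm r}w_2^{\mathrm c}+w_1^{\mathrm n}w_2^{\mathrm c}.
\end{equation}
Since $R\le aL$, the bounds \eqref{ray} and \eqref{outgoing} give $|w_2^{\mathrm c}|\lesssim T^{-1/2}(L+|x|)^{-1}$. Thus
\begin{equation}\label{core}
(T+|x|)^{1/2}|w_2^{\mathrm c}(s,x)|\lesssim T^{-1+\delta},\qquad T/2\le s\le8T.
\end{equation}

\subsection{The last term}
\begin{lemma}\label{nonres}
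For an interval $J\subset I_T$, the function $H_J=\int_Je^{is\Lambda_0}(w_1^{\mathrm n}w_2^{\mathrm c})\,ds$ satisfies
\[
\|\jb x^{1/2}H_J\|_{L^2}\lesssim T^{-5/8+2\delta}+|J|T^{-9/8},\qquad\|H_J\|_{L^1}\lesssim T^{9/20}.
\]
\end{lemma}
\begin{proof}
Call a function negligible if it is $O((T+|x|)^{-k})$ for every $k$. The integrand is
\[
W(s,x)=\iint e^{i(x\cdot\xi+s\Phi(\xi,\eta))}A(\xi,\eta)\,d\eta\,d\xi,
\]
where $A$ is supported in $|\xi|+|\eta|\lesssim T^\delta$, contains the factor $1-\Pi(\xi-\eta)$, and satisfies $|\partial^\beta A|\lesssim R^{2+|\beta|}$. Here we used \eqref{split} and $\lambda_j^{-1},\gamma^{-1}\le R$. By \eqref{core}, $\|W(s)\|_{L^2}\lesssim T^{-3/2+\delta}$ for $T/2\le s\le8T$.

All derivatives of $\Phi$ of positive order are bounded. Hence an integral of this form has the following two properties.
\begin{enumerate}[(a)]
\item If $|\nabla_\eta\Phi|\ge\gamma$ on the support of the amplitude, it is negligible. Indeed, each integration by parts in $\eta$ gains $R/(\gamma T)=T^{-1/40}$.
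\item If $|\nabla_\xi\Phi|\le\vartheta$ on the support, with $\vartheta\ge\gamma$, it is negligible for $|x|\ge16\vartheta T$. Indeed, each integration by parts in $\xi$ gains $R/|x|\le|x|^{-1/25}$.
\end{enumerate}

Choose $\chi\in C_c^\infty(-1,1)$ with integral one, and put $\tau=T^\delta/\gamma\le R$ and
\[
\widetilde W(s)=\int\chi(\sigma)W(s-\tau\sigma)\,d\sigma.
\]
Translating $J$ by $\tau\sigma$ changes it by a set of measure $O(\tau)$, so
\[
\Big\|\int_J(W-\widetilde W)\,ds\Big\|_{L^2}\lesssim\tau T^{-3/2+\delta}=T^{-9/8+2\delta},\qquad\Big\|\int_J\widetilde W\,ds\Big\|_{L^2}\lesssim|J|T^{-3/2+\delta}.
\]
By (b), the first integral is negligible for $|x|\ge CT$. We claim that $\widetilde W$ is negligible for $|x|\ge CT^{5/8+\delta}$. Both bounds of the lemma then follow from H\"older's inequality.

The amplitude of $\widetilde W$ is $\widehat\chi(\tau\Phi)A$. Up to negligible errors we may multiply it by $\varphi(\Phi/\gamma)$, because $\widehat\chi$ is a Schwartz function, and then by $\varphi(\nabla_\eta\Phi/\gamma)$, because of (a). On the remaining support, $|\Phi|+|\nabla_\eta\Phi|\le4\gamma$. If the speeds are not all equal, Lemma \ref{phase} gives $\Pi(\xi-\eta)=1$ there, and the amplitude vanishes. If they are equal, the same lemma gives $|\nabla_\xi\Phi|\lesssim\gamma T^\delta$, and (b) proves the claim.
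\end{proof}

\section{The weighted bound}\label{weighted}

In this section we prove \eqref{goal1}.

\subsection{Low frequencies}
Let $\lambda\le T^{-\delta}$; either input may have the larger frequency. By \eqref{spread} and \eqref{sup},
\[
\|\jb x^{1/2}e^{is\Lambda_0}(w_{1,\lambda_1}w_{2,\lambda_2})\|_{L^1L^2}\lesssim\ell\|F_2\|_{B^\Omega}\Big\|\Big(\frac{L+|x|}{\lambda_2T+|x|}\Big)^{1/2}\jb x^{-1/2}w_{1,\lambda_1}\Big\|_{L^2L^2}.
\]
The quotient is bounded unless $\lambda=\lambda_1$ and $|x|\le aL$. In that case it is $\lesssim\lambda_1T^{1/2}$, and so is its square root. Thus the last norm is $\lesssim\ell\|F_1\|_B$, by \eqref{smooth} and \eqref{interior}. We may replace each $F_j$ by $P_{\le2T^{-\delta}}P_{\le1}F_j$ without changing $w_{j,\lambda_j}$, and \eqref{loggain} then gains $\ell^{-M}$ twice. Summing over $\lambda_1,\lambda_2$ gives the first term of \eqref{goal1}.

\subsection{Medium and high frequencies}
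Let $\lambda>T^{-\delta}$. The second term of \eqref{goal1} is symmetric, so we may adopt the conventions of Section \ref{setup}. To the first three terms of \eqref{four} we apply \eqref{spread} with the weight $(T+|x|)^{1/2}$.

Since $\jb x(T+|x|)\lesssim T^{1/2}(\lambda_1^{-1}+|x|)(\lambda_1T+|x|)$, the bounds \eqref{sup}, \eqref{smooth} and \eqref{split} give
\[
\|(T+|x|)^{1/2}w_{1,\lambda_1}w_2^{\mathrm t}\|_{L^1L^2}\lesssim\ell T^{1/4}\cdot\ell\lambda^{-1/2}R^{-1/2}\le\ell^2T^{-1/20+\delta}.
\]
By \eqref{core}, \eqref{split}, \eqref{trace} and \eqref{small},
\[
\|(T+|x|)^{1/2}(w_1^{\mathrm t}+w_1^{\mathrm r})w_2^{\mathrm c}\|_{L^1L^2}\lesssim T^\delta(R^{-1/2}+\gamma^{1/16})\lesssim T^{-3/128+\delta}.
\]
By Lemma \ref{nonres}, the last term contributes
\[
\sum_J\|\jb x^{1/2}H_J\|_{L^2}\lesssim T^{3/5}T^{-5/8+2\delta}+T^{-1/8}\lesssim T^{-1/40+2\delta}.
\]
All three bounds are $O(\ell^{-2}T^{-1/50})$, which completes the proof of \eqref{goal1}.

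\section{The pointwise bound}\label{pointwise}

In this section we prove \eqref{goal2}. Fix $t$, $x$ and $J$ as in that statement, and assume by symmetry that $\lambda=\lambda_2$. With $K_\lambda$ formed from $\Lambda_0$, put
\[
\mathcal I(G_1,G_2)=\int_J\!\int K_\lambda(t-s,x-y)\,(G_1G_2)(s,y)\,dy\,ds.
\]
The quantity to be estimated is $\mathcal I(w_{1,\lambda_1},w_{2,\lambda})$.

\subsection{A transversality lemma}
\begin{lemma}\label{trans}
Let $m$ be radial, with $|m|\le\jb\xi^{-4}$ and $\|m\|_{L^1(\R)}\le\kappa^2\lambda$ for some $\kappa\lesssim1$. Let $G_1=e^{-is\Lambda_1}m(D)F_1$, and suppose that $F_2$ is supported in $|y|\le aL$. Then
\[
|\mathcal I(G_1,w_{2,\lambda})|\lesssim\kappa\,t^{-1}\ell\,\|F_1\|_{B^\Omega}\|F_2\|_{B^\Omega}.
\]
\end{lemma}
\begin{proof}
Normalize both norms to one. By Lemma \ref{radon},
\[
|y||G_1|\lesssim\kappa^2\lambda,\qquad\|G_1\|_{L^2}\lesssim\kappa\lambda^{1/2},\qquad\|w_{2,\lambda}\|_{L^2}\lesssim\lambda^{1/2}.
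\]
The product thus has $L^1L^1$ norm $\lesssim\kappa L$, so any part of the kernel of size $O(\ell/(tL))$ is acceptable. If $L\le4t^{1/2}/a$, this applies to the whole kernel, which is $\lesssim\min(\jb{t-s}^{-3/2},\lambda^3)\lesssim t^{-3/2}$; use the first entry if $t\ge8T$, and the second otherwise. We may therefore assume that $L>4t^{1/2}/a$. In particular $|x|\le aL/4$ and $\lambda>T^{-1/2}$.

\emph{Step 1: the input moves outwards.} Let $\chi$ be smooth, supported in $[a/2,2/a]$ and equal to one on $[a,1/a]$. With the measure $\nu_\theta$ of $F_2$, define
\[
G_2(s,r\theta)=\frac{\chi(r/L)}r\int\!\!\int_{\Lambda_2'(\rho)>0}e^{i\rho(zr-p)-is\Lambda_2(\rho)}m_\lambda(\rho)\,d\rho\,d\nu_\theta(z,p).
\]
On the omitted half-line the derivative of the phase is $zr-p+s|\Lambda_2'(\rho)|\gtrsim L$. After two integrations by parts, the $\rho$-integral over it is $O(\lambda^{-1}L^{-2})$. Together with \eqref{outgoing}, this shows that
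\[
\|w_{2,\lambda}-G_2\|_{L^2}\lesssim\lambda^{-1}L^{-3/2}\le\lambda^{-3/2}T^{-1}\le\lambda^{1/2}.
\]
By \eqref{rough} the difference contributes $O(\kappa^2\ell/t)$. So we may replace $w_{2,\lambda}$ by $G_2$, which also has $L^2$ norm $\lesssim\lambda^{1/2}$.

\emph{Step 2: the output moves inwards.} Let $m_*$ be the symbol $\jb\xi^{-4}\varphi(\xi/4\lambda)$, or $\jb\xi^{-4}$ if $\lambda=1$. On the support of $G_2$ we have $\varrho:=|x-y|\sim L$, and
\[
K_\lambda(t-s,x-y)=\frac C\varrho\int_\R e^{i\Theta(\xi)}\xi m_*(\xi)\,d\xi,\qquad\Theta(\xi)=\varrho\xi-(t-s)\Lambda_0(\xi).
\]
Let $\psi(\xi)=\chi_1(t\Lambda_0'(\xi)/L)$, where $\chi_1\in C_c^\infty(0,\infty)$ equals one on $[1/C_1,C_1]$ and $C_1$ is large. On the support of $(1-\psi)m_*$,
\[
|\Theta'|\gtrsim L+t|\Lambda_0'|.
\]
This is clear where $t\Lambda_0'\le L/C_1$. Since $|\Lambda_0'|\lesssim\lambda$ on the support of $m_*$, the case $t\Lambda_0'\ge C_1L$ occurs only if $t\ge8T$, and then $t-s\ge t/2$.

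Now $|\xi m_*|\lesssim|\Lambda_0'|$, $|(\xi m_*)'|\lesssim|\Lambda_0''|$ and $\|\psi'\|_{L^1}\lesssim1$. One integration by parts therefore bounds the part of the kernel containing $1-\psi$ by
\[
\frac CL\Big(\frac1t+\int_\R\frac{|\Lambda_0''|\,d\xi}{L+t|\Lambda_0'|}\Big)\lesssim\frac\ell{tL},
\]
which is acceptable. For $y=r\theta$, the remaining part, multiplied by $\chi(r/L)$, equals
\[
\int_\R e^{i\xi r-i(t-s)\Lambda_0(\xi)}A(r,\xi)\,d\xi,\qquad A(r,\xi)=C\chi(r/L)\varrho^{-1}e^{i\xi(\varrho-r)}\xi m_*(\xi)\psi(\xi).
\]
Since $|x|^2\le t$, we have $|\partial_r^k(\varrho-r)|\lesssim tL^{-1-k}$ for $k=1,2$. Also $|\xi|\lesssim\jb\xi L/t$ on the support of $\psi$. Hence
\[
|\partial_r^kA|\lesssim t^{-1}L^{-k},\qquad k=0,1,2.
\]

\emph{Step 3: transversality.} Use polar coordinates $y=r\theta$ and represent $G_1$ by \eqref{oned}. The Jacobian $r^2$ cancels the two factors $1/r$. For fixed $\theta$, the function $rG_1$ is a superposition of plane waves $e^{i(\zeta r-\omega s)}$, with $\zeta,\omega\in\R$, of total mass $\lesssim\kappa^2\lambda$. Fix one of these waves and a point $(z,p)$ in the formula for $G_2$. Integrating in $s$ and $r$, we bound its contribution by
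\[
\frac Ct\iint\min\Big(T,\frac1{|\Lambda_0(\xi)-\Lambda_2(\rho)-\omega|}\Big)\frac{L\,d\xi\,d\rho}{\jb{L(\xi+z\rho+\zeta)}^2}.
\]
The integral is over the convex region $\Lambda_0'(\xi)>0$, $\Lambda_2'(\rho)\ge\lambda/C$, $|\rho|\le2T^\delta$. Along a line $\xi+z\rho=\mathrm{const}$ in this region,
\[
-\frac d{d\rho}\big(\Lambda_0(\xi)-\Lambda_2(\rho)\big)=z\Lambda_0'(\xi)+\Lambda_2'(\rho)\gtrsim\lambda,
\]
because $z\ge0$. The integral of the minimum along each such line is thus $O(\ell/\lambda)$, and the other factor has integral $O(1)$ across the lines. The total is $\lesssim\kappa^2\lambda\cdot t^{-1}\ell/\lambda$.
\end{proof}

\subsection{End of the proof}
For arbitrary $F_1$ and $F_2$ we have
\begin{equation}\label{critical}
|\mathcal I(w_{1,\lambda_1},w_{2,\lambda})|\lesssim t^{-1}\ell\,\|F_1\|_{B^\Omega}\|F_2\|_{B^\Omega}.
\end{equation}
Indeed, Lemma \ref{trans} with $\kappa\sim1$ applies to $\one_{|y|\le aL}F_2$. For the rest of $F_2$ we use \eqref{rough}, \eqref{ray} and \eqref{split}, noting that $T\lambda^{1/2}T^{-1/2}L^{-1/2}=1$.

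Now let $\|F_j\|_{B_M^\Omega}\le1$. If $\lambda\le T^{-\delta}$, replace $F_1$ by $P_{\le2T^{-\delta}}F_1$ in \eqref{critical}; by \eqref{loggain} we get $O(t^{-1}\ell^{1-M})$. If $\lambda>T^{-\delta}$, we use \eqref{four}. The two terms containing a tail contribute $O(t^{-1}\ell^{1-M})$, again by \eqref{critical} and \eqref{loggain}. For the third term, \eqref{small} allows us to take $\kappa^2\sim T^{-3/64+\delta}$ in Lemma \ref{trans}. The fourth contributes $E_0(t)H_J(x)$, which is $O(t^{-3/2}T^{9/20})$ by \eqref{disp} and Lemma \ref{nonres}. Summing over $\lambda_1,\lambda_2$ proves \eqref{goal2}, and with it Proposition \ref{bilinear}.

\section{Auxiliary results}\label{aux}
\subsection{Properties of the phase}
\begin{lemma}\label{phase}
If $c_0=c_1=c_2$, then $|\nabla_\xi\Phi|\lesssim|\Phi|+\jb\eta|\nabla_\eta\Phi|$. Otherwise there is a nonzero real polynomial $q$ of degree at most four such that
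\[
\big|q(|\nabla\Lambda_1(\xi-\eta)|^2)\big|\le|\Phi(\xi,\eta)|+|\nabla_\eta\Phi(\xi,\eta)|\qquad\text{for all }\xi,\eta.
\]
\end{lemma}
\begin{proof}
Let $\eta_1=\xi-\eta$, $\eta_2=\eta$, $Y_j=\Lambda_j(\eta_j)$ and $p_j=\nabla\Lambda_j(\eta_j)$. Then $|p_j|<c_j$, and
\[
\nabla_\eta\Phi=p_1-p_2,\qquad c_j^2\eta_j=Y_jp_j,\qquad y_j:=Y_j^{-2}=\frac{c_j^2-|p_j|^2}{b_j^2c_j^2}.
\]
If the speeds agree, then $\Lambda_0(\xi)\nabla\Lambda_0(\xi)=Y_1p_1+Y_2p_2$. This gives
\[
\Lambda_0(\xi)\nabla_\xi\Phi=-Y_2\nabla_\eta\Phi-\Phi\,p_1,
\]
the familiar expression of Lorentz invariance, and proves the first claim.

In general, put $a_{jk}=1-c_0^2(c_jc_k)^{-2}\,p_j\cdot p_k$ and
\[
D_\pm=(Y_1\pm Y_2)^2-\Lambda_0(\eta_1\pm\eta_2)^2=a_{11}Y_1^2+a_{22}Y_2^2-b_0^2\pm2a_{12}Y_1Y_2.
\]
Then $|D_+D_-|\lesssim|\Phi|(|Y_1|+|Y_2|)^3$. Hence
\[
Q:=y_1^2y_2^2D_+D_-=(a_{11}y_2+a_{22}y_1-b_0^2y_1y_2)^2-4a_{12}^2y_1y_2
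\]
is $O(|\Phi|)$. But $Q$ is a polynomial in $(p_1,p_2)$, and $Q(p,p)=q(|p|^2)$ with $\deg q\le4$. Therefore $|q(|p_1|^2)|\lesssim|\Phi|+|p_1-p_2|$, and we divide $q$ by the implied constant.

It remains to see that $q\ne0$. If $c_1\ne c_2$, one of them, say $c_1$, differs from $c_0$. At $|p|=c_1$ we have $y_1=0$ and $Q(p,p)=(1-c_0^2/c_1^2)^2y_2^2\ne0$. If $c_1=c_2\ne c_0$, all the $a_{jk}$ vanish at $|p|=c_1^2/c_0\ne c_1$, and there $Q(p,p)=b_0^4y_1^2y_2^2\ne0$.
\end{proof}

\subsection{The initial data}
The functions $f(0)$ are sums of terms $A(D)\phi$, where $\phi$ is a component of $(g,\partial_xg,h)$ and $|\partial^\beta A(\xi)|\lesssim\jb\xi^{-|\beta|}$ for all $\beta$. Likewise, the linear solution and its first derivatives are sums of terms $e^{-it\Lambda}A(D)\phi$.

\begin{lemma}\label{data}
If $\|\phi\|_{\HH^N}+\|\phi\|_Z\le1$ and $A$ is as above, then $\|A(D)\phi\|_X\lesssim1$. Moreover, for $|\mu|\le n$ and large $t$,
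\[
\|\Gamma^\mu e^{-it\Lambda}A(D)\phi\|_{L^\infty}\lesssim t^{-1}(\log t)^{-M}.
\]
\end{lemma}
\begin{proof}
Commuting $\Gamma$ with $A(D)$ produces multipliers of the same type. It thus suffices to study
\[
A(D)\Gamma^\mu\phi=\sum_{j,k}A_k(D)\Gamma^\mu\phi_{jk},\qquad A_k(D)=A(D)(P_{\le2^{k+1}}-P_{\le2^{k-2}}).
\]
Let $k_+=\max(k,0)$. For $|\mu|\le n+2$,
\begin{equation}\label{dataL2}
\|\Gamma^\mu\phi_{jk}\|_{L^2}\lesssim2^{-j/2}\jb j^{-100}2^{-100k_+}.
\end{equation}
For $k<K_0$ this follows from the $Z$ bound and $j\ge-k$. For $k\ge K_0$, take the geometric mean of the $Z$ bound and the bound $2^{-498k}$ given by $\HH^N$. The function $\Gamma^\mu\phi_{jk}$ is supported in $|x|\le2^{j+1}$, and the kernel of $A_k(D)$ decays rapidly beyond the scale $2^{-k}\le2^j$. So for $|\beta|\le12$,
\[
\|\partial_x^\beta A_k(D)\Gamma^\mu\phi_{jk}\|_{B_M}\lesssim\jb j^{M-100}2^{-88k_+}.
\]
Summing over $j\ge0$ and $k\ge-j$ proves the first claim. By \eqref{exterior}, it also proves the second one for $|x|\ge t^{1/2}$.

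Let now $|x|\le t^{1/2}$ and $|\mu|\le n$. Choose $T$ with $t\in I_T$, and put $L=\min(2^k,1)T$. First consider the terms with $2^j\ge a^2L/4$; for these $2^{2j}\gtrsim t$. The $Z$ bound gives
\[
\|A_k\widehat{\Gamma^\mu\phi_{jk}}\|_{L^1}\lesssim2^{-j}\jb j^{-N_0}\min(2^k,2^{-k/2})\lesssim t^{-1}\jb j^{-N_0}2^{-k_+/2}.
\]
Here we used Cauchy-Schwarz for $|k|\ge K_0$, and the two spare derivatives for $k\ge K_0$. These terms sum to $O(t^{-1}(\log t)^{2-N_0})$.

For the other terms $T/L\le2^j<a^2L/4$, so $|x|\le2T^{1/2}\le aL$ and $2^{j+1}\le aL$. By \eqref{nonstat} and \eqref{dataL2}, each of them contributes $O(2^{-k}L^{-4}2^j\jb j^{-100})$. The sum over $j$ is $O(2^{-k}L^{-3}(\log t)^{-100})$, and the sum over $2^k\ge T^{-1/2}$ is $O(t^{-1}(\log t)^{-100})$.
\end{proof}

\end{document}
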